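\documentclass[a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Mod}{Mod^{\pm}}
\DeclareMathOperator{\mcg}{Mod}
\DeclareMathOperator{\pmcg}{PMod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}

\newcommand{\vC}{\mathcal{C}}
\newcommand{\vG}{\mathcal{G}}
\newcommand{\vK}{\mathcal{K}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\sub}[1]{\langle #1\rangle}

\begin{document}

\title[Pencils of discs and the metaconjecture of Ivanov]{Pencils of discs and the metaconjecture of Ivanov for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McLeay proved that a graph of regions with a small vertex, in a sphere with $n$ marked points, has only the automorphisms given by the extended mapping class group, provided it has no holes and no corks. We give a short proof. It follows the classical argument for Johnson graphs, which we carry over from sets to discs by a Helly-type lemma about three discs in the plane. If $k$ is the least number of marked points in a disc containing a vertex, the proof needs only $n\ge 2k+1$ in place of $n\ge 3k-1$, and this bound is best possible. As an application, we find the automorphism groups of many normal subgroups of the mapping class group of a sphere and of the braid group modulo its centre.
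\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

Let $S_n$ be a sphere with $n\ge 4$ marked points. Its \emph{extended mapping class group} $\Mod(S_n)$ consists of the isotopy classes of homeomorphisms that preserve the set of marked points, and $\mcg(S_n)$ is the orientation-preserving subgroup. By a \emph{curve} we mean a simple closed curve with at least two marked points on each side, and by a \emph{disc} one of the two closed discs bounded by a curve. Curves and subsurfaces are taken up to isotopy. We write $|D|$ for the number of marked points in a disc $D$, and $D^c$ for the other disc with the same boundary. If $|D|=k$ we call $D$ a \emph{$k$-disc}.

In this paper we give a short proof of the main theorem of McLeay \cite[Theorem 3]{McL}, which recovers $\Mod(S_n)$ from a wide class of graphs of subsurfaces. We prove it under a weaker hypothesis, as Theorem \ref{Regions} below.

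\subsection{The metaconjecture of Ivanov}

The \emph{curve graph} $\vC(S_n)$ has a vertex for each curve and an edge for each pair of disjoint curves. Ivanov determined the automorphisms of curve graphs in higher genus \cite{IvAut}. The case of spheres is due to Korkmaz \cite{Kor}; see also Luo \cite{Luo}.

\begin{thm}[Korkmaz]\label{Korkmaz}
For $n\ge5$ the natural homomorphism $\Mod(S_n)\to\Aut\vC(S_n)$ is an isomorphism.
\end{thm}

Ivanov's metaconjecture \cite{IvProb} predicts the same conclusion for every sufficiently rich object naturally attached to a surface, with a proof by reduction to the curve graph. Brendle-Margalit established it for many graphs of subsurfaces of closed surfaces \cite{BM}. McLeay then treated spheres \cite{McL} and punctured surfaces of positive genus \cite{McL2}. We recall the definitions for spheres.

\subsection*{Graphs of regions.}
A \emph{region} is a compact connected subsurface whose boundary is a nonempty union of curves. The closures of the components of its complement are its \emph{complementary discs}, and they determine the region. An \emph{annulus} will always mean a regular neighbourhood of a curve.

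Let $A$ be a nonempty set of $\Mod(S_n)$-orbits of regions. The vertices of the \emph{graph of regions} $\vG_A(S_n)$ are the regions in these orbits, and two distinct vertices are adjacent when they have disjoint representatives. The action on regions gives a natural homomorphism
\[
\eta_A:\Mod(S_n)\to\Aut\vG_A(S_n).
\]
We write $k(A)$ for the least $k\ge2$ such that a $k$-disc contains a vertex of $\vG_A(S_n)$.

\subsection*{Holes and corks.}
A vertex is a \emph{hole} if one of its complementary discs contains no vertex. A vertex is a \emph{cork} if it is an annulus and one of its complementary discs $D$ is also a vertex, with no vertices in $D$ other than these two.

\subsection{Results and applications}

\begin{main}\label{Regions}
Suppose that $n\ge 2k(A)+1$. Then $\eta_A$ is an isomorphism if and only if $\vG_A(S_n)$ has no holes and no corks.
\end{main}

McLeay assumes that there is a \emph{small} vertex, which means that $n\ge 3k(A)-1$. As $k(A)\ge2$, his theorem is contained in Theorem \ref{Regions}. So is the genus zero case of Bowditch's theorem on the strongly separating curve graph \cite{Bow}, where $k(A)=3$ and $n\ge7$. The bound cannot be improved: in $S_{2k}$ the annuli around boundaries of $k$-discs form an infinite graph of regions with no holes, no corks and no edges.

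\subsection*{Application to normal subgroups.}
Let $\mcg(S_n,p)$ be the stabiliser of a marked point $p$ in $\mcg(S_n)$. It is isomorphic to the braid group $B_{n-1}$ modulo its centre.

\begin{main}\label{Normal}
Let $N$ be a normal subgroup of $\mcg(S_n)$ or of $\mcg(S_n,p)$. Suppose that $N$ has a nontrivial element supported in a $k$-disc, not containing $p$ in the second case, and that $n\ge 2k+3$. Then each isomorphism between finite index subgroups of $N$ is conjugation by a unique element of $\Mod(S_n)$.

In particular $\Aut N$ is the normaliser of $N$ in $\Mod(S_n)$, and if $N$ is normal in $\Mod(S_n)$ then its abstract commensurator group $\Comm N$ is $\Mod(S_n)$.
\end{main}

The corresponding application in \cite[Theorem 4]{McL} assumes $n\ge3k-1$. Theorem \ref{Normal} has the same range for $k=4$ and a larger one for $k\ge5$. It covers that application except when $(k,n)$ is $(2,5)$, $(2,6)$ or $(3,8)$, where we make no claim about normal subgroups. Theorem \ref{Regions} has no such exceptions.

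\subsection*{Comparison with earlier proofs.}
Following Brendle-Margalit, McLeay reaches the curve graph by lowering $k$ one step at a time. We keep this induction, and also their idea of recognising curves through joins. In \cite{McL} the inductive step rests on \emph{sharing pairs}, which are pairs of curves crossing exactly twice in a prescribed way. These are detected by three auxiliary curves, which require $3k-1$ marked points, and are then assembled into sharing triples and a graph of sharing pairs. The passage from regions to curves needs a classification of maximal perfect joins and a further analysis of the types of vertices.

Our proof never determines an intersection number or classifies a configuration of curves. Its model is the classical way of recovering the $(k-1)$-element subsets of a set from the $k$-element subsets, as cliques in the Johnson graph; Chow argued similarly for Grassmannians \cite{Chow}. Many $k$-discs, any two but no three of which lie in a $(k+1)$-disc, must have $k-1$ marked points in common. The new step is to show, by a Helly-type lemma, that they then have a $(k-1)$-disc in common. The passage from regions to discs becomes one observation about links. Apart from basic surface topology, the proof of Theorem \ref{Regions} uses only Theorem \ref{Korkmaz}.

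\subsection*{Outline of the paper.}
Section \ref{EA} shows that holes and corks are obstructions. Let $\vK_k(S_n)$ be the graph whose vertices are the $k$-discs, with edges given by disjointness. In Section \ref{Discs} we prove the following special case of Theorem \ref{Regions}.

\begin{thm}\label{Kneser}
If $k\ge2$ and $n\ge2k+1$ then the natural homomorphism $\Mod(S_n)\to\Aut\vK_k(S_n)$ is an isomorphism.
\end{thm}

We deduce Theorem \ref{Regions} from it in Section \ref{GOR}. Section \ref{NS}, which is not needed for Theorem \ref{Regions}, deduces Theorem \ref{Normal}.

\section{Exchange Automorphisms}\label{EA}

Holes and corks give rise to automorphisms that exchange two vertices, as was observed by McCarthy-Papadopoulos \cite{MP} and Brendle-Margalit \cite{BM}. We need only the following. The \emph{link} of a vertex is the set of vertices adjacent to it.

\begin{lem}\label{Exchange}
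If $\vG_A(S_n)$ has a hole or a cork then $\eta_A$ is not surjective.
\end{lem}

\begin{proof}
Let $R$ be a cork and let $D$ be as in the definition. A third vertex is adjacent to $R$, or to $D$, exactly when it lies in $D^c$. So the transposition of $R$ and $D$ is an automorphism, and no homeomorphism takes an annulus to a disc.

Now let $R$ be a hole, with a complementary disc $D$ that contains no vertex. Then $R$ is not an annulus, since an annulus can be isotoped into both of its complementary discs. Hence $R\cup D$ contains a curve that crosses $\partial D$ essentially. Let $T$ be the Dehn twist about this curve. Each neighbour of $R$ lies in a complementary disc other than $D$, and so is fixed by $T$. The vertices $T^i(R)$ therefore all have the same link, and there are infinitely many of them because the curves $T^i(\partial D)$ are distinct. Every permutation of these vertices is an automorphism. Thus $\Aut\vG_A(S_n)$ is uncountable, whereas $\Mod(S_n)$ is countable.
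\end{proof}

\section{The Graph of $k$-Discs}\label{Discs}

In this section we prove Theorem \ref{Kneser}, so we assume that $k\ge2$ and $n\ge2k+1$.

Fix a complete hyperbolic metric of finite area on the complement of the marked points. When forming unions and intersections we represent regions with geodesic boundary, and annuli by their core geodesics. One disc can then be isotoped into another exactly when it is contained in it, and two discs have disjoint representatives exactly when their interiors are disjoint; see \cite[Chapter 1]{FM}. Note also that
\begin{equation}\label{count}
D\subset E \ \text{ and }\ |D|=|E| \quad\Longrightarrow\quad D=E.
\end{equation}

\subsection*{Larger discs.}
A set of vertices of a graph is a \emph{join} if it can be split into two nonempty parts with every vertex of one adjacent to every vertex of the other. It is \emph{irreducible} if it is nonempty and is not a join. For a disc $D$ let $\sub{D}$ be the set of $k$-discs contained in $D$. For a set $X$ of $k$-discs let $X^\perp$ be the set of $k$-discs disjoint from all members of $X$.

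\begin{lem}\label{Fill}
Let $|D|\ge k$. Then $\sub D$ is irreducible, and it has a finite irreducible subset $F$ such that any region disjoint from all members of $F$ is disjoint from $D$. In particular $F^\perp=\sub D^\perp=\sub{D^c}$, and $\sub D\subset\sub E$ only if $D\subset E$.
\end{lem}

\begin{proof}
Write $D$ as a regular neighbourhood of an embedded chain of geodesic arcs joining its marked points. Let $F$ consist of the $k$-discs surrounding the subchains with $k$ marked points. Consecutive members of $F$ share a marked point, and each member of $\sub D$ shares one with some member of $F$. So $F$ and $\sub D$ are irreducible. The interiors of the members of $F$ cover the chain, so a region that misses them misses the chain and can be isotoped off $D$. For the last two statements, take the region to be a $k$-disc, or $E^c$.
\end{proof}

\begin{lem}\label{Extend}
Every $\phi\in\Aut\vK_k(S_n)$ extends to a permutation of the discs $D$ with $k\le|D|\le n-k$ that preserves inclusion and complements. It permutes the $(k+1)$-discs.
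\end{lem}

\begin{proof}
We claim that the sets $\sub D$ with $k\le|D|\le n-k$ are exactly the irreducible sets of the form $F^\perp$, where $F$ is finite and irreducible. Each $\sub D$ has this form, by Lemma \ref{Fill} applied to $D$ and $D^c$. Conversely, if $F$ is finite and irreducible then the union of its members is connected, so the components of the complement are open discs. The set $F^\perp$ is the union of the sets $\sub E$, as $E$ runs over the components with at least $k$ marked points. If there were two or more of these, $F^\perp$ would be a join. So $F^\perp=\sub E$, and $|E|\le n-k$ because $E$ misses the members of $F$.

By the claim and Lemma \ref{Fill}, the rule $\sub{\phi(D)}=\phi(\sub D)$ defines an extension that preserves inclusion and complements. The $(k+1)$-discs are the minimal discs in this range that are not $k$-discs.
\end{proof}

\subsection*{Intersections of discs.}
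To reach smaller discs we need two topological facts.

\begin{lem}\label{Two}
Let $2\le j\le n-3$ and let $V\ne W$ be $(j+1)$-discs containing a $j$-disc $u$. Then the component of $V\cap W$ containing $u$ is isotopic to $u$, and $u$ is the only $j$-disc contained in both $V$ and $W$.
\end{lem}

\begin{proof}
Neither of $V$ and $W$ contains the other, and they do not cover the sphere since their union has at most $j+2$ marked points. So their boundaries cross, and the components of $V\cap W$ are topological discs. If the one containing $u$ had $j+1$ marked points it would be isotopic to both $V$ and $W$. Hence it has $j$ marked points and is isotopic to $u$. Any $j$-disc in $V\cap W$ shares a marked point with $u$, as $2j>j+1$. It therefore lies in the same component, and equals $u$ by \eqref{count}.
\end{proof}

The second fact is classical. It is a form of Kuratowski's theorem on three continua \cite{Kur}, and is related to the topological Helly theorem \cite{Bog}.

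\begin{lem}\label{Helly}
Let $U,V,W$ be simply connected open subsets of the plane. If two points $x,y$ are joined by a path in each of $U\cap W$, $V\cap W$ and $U\cap V$, then they are joined by a path in $U\cap V\cap W$.
\end{lem}

\begin{proof}
Call the three paths $a$, $b$ and $c$, in that order. The cycle $a-b=(a-c)+(c-b)$ bounds in $W$ and bounds in $U\cup V$. An open subset of the plane has $H_2=0$, so the Mayer-Vietoris sequence of $W$ and $U\cup V$ shows that $a-b$ bounds in their intersection $(U\cap W)\cup(V\cap W)$. The connecting homomorphism for this last union sends the class of $a-b$ to $\pm([y]-[x])\in H_0(U\cap V\cap W)$. Hence $[x]=[y]$.
\end{proof}

\subsection*{Pencils.}
A \emph{pencil} is a set of at least $k+2$ vertices of $\vK_k(S_n)$ such that any two of them, but no three of them, are contained in a $(k+1)$-disc. By Lemma \ref{Extend}, automorphisms of $\vK_k(S_n)$ take pencils to pencils.

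\begin{lem}\label{Pencil}
If $k\ge3$ then some $(k-1)$-disc is contained in every member of a given pencil.
\end{lem}

\begin{proof}
Any two members share at least $k-1$ marked points. We first find members $u\ne v$ such that, for every member $w$, at least $k-1$ marked points are common to $u$, $v$ and $w$.

If two members have the same marked points, take these. Otherwise take any two, with sets of marked points $I\cup\{a\}$ and $I\cup\{b\}$, where $|I|=k-1$. A member that does not contain $I$ must have as its marked points $a$, $b$ and $k-2$ points of $I$. The set $I\cup\{a,b\}$ has only $k+1$ subsets of size $k$, so some member has a marked point $c$ outside it. That member has marked points $I\cup\{c\}$, and would share only $k-2$ of them with a member not containing $I$. So all members contain $I$.

Now let $w$ be a third member. Choose $(k+1)$-discs $U\supset v\cup w$, $V\supset u\cup w$ and $W\supset u\cup v$. They are distinct, by the definition of a pencil. Their union has at most $k+3<n$ marked points, so after deleting a point of the sphere we may regard them as lying in the plane. The marked points common to $u$, $v$ and $w$ are joined in $V\cap W$ through $u$, in $U\cap W$ through $v$, and in $U\cap V$ through $w$. By Lemma \ref{Helly}, applied to the interiors, they lie in one component of the interior of $U\cap V\cap W$. This component contains an embedded arc through exactly $k-1$ marked points, all common to $u,v,w$, and hence contains a $(k-1)$-disc $C$ surrounding the arc.

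The disc $C$ lies in the component of $V\cap W$ that contains $u$, so Lemma \ref{Two} with $j=k$ shows that $C$ can be isotoped into $u$. In the same way it can be isotoped into $v$ and into $w$. By Lemma \ref{Two} with $j=k-1$, it is the only $(k-1)$-disc in both $u$ and $v$, so it does not depend on $w$.
\end{proof}

The connectivity argument in the next proof is an instance of Putman's method \cite{Put}.

\begin{lem}\label{Descend}
Let $k\ge3$ and $\phi\in\Aut\vK_k(S_n)$. For each $(k-1)$-disc $C$ there is a unique $(k-1)$-disc $\phi'(C)$ that lies in $\phi(u)$ for all $k$-discs $u\supset C$.
\end{lem}

\begin{proof}
There are $m=n-k+1\ge k+2$ marked points outside $C$. Join $\partial C$ to them by $m$ disjoint arcs in $C^c$. A regular neighbourhood of the union of $C$ and one arc is a $k$-disc, and we call the set of these $m$ discs a \emph{fan}. Every $k$-disc containing $C$ belongs to a fan. A fan is a pencil: two members lie in the neighbourhood of $C$ and two arcs, while three members have $k+2$ marked points between them. So for each fan $F$, Lemma \ref{Pencil} gives a $(k-1)$-disc $C_F$ contained in all members of $\phi(F)$. By Lemma \ref{Two} it is determined by any two of these members. It remains to show that $C_F$ does not depend on $F$.

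The braid group $\mcg(C^c)\cong B_m$ acts transitively on fans, by the change of coordinates principle. It is generated by the half twists that exchange the ends of neighbouring arcs of a given fan $F$, and each of these fixes the other $m-2$ members of $F$. Write any other fan as $g_1\cdots g_r(F)$, where each $g_i$ is such a half twist or its inverse. Consecutive fans in the sequence $F,\ g_1(F),\ g_1g_2(F),\dots$ share at least $m-2\ge2$ members, so they all give the same disc $C_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kneser}]
A mapping class that fixes every $k$-disc fixes every disc with at least $k$ marked points, by Lemma \ref{Fill}. Every curve bounds such a disc, so the mapping class is trivial by Theorem \ref{Korkmaz}. We prove surjectivity by induction on $k$, with $n$ fixed. Let $\phi\in\Aut\vK_k(S_n)$.

If $k=2$ then Lemma \ref{Extend} extends $\phi$ to all discs. Curves correspond to pairs $\{D,D^c\}$, and two curves are disjoint exactly when they bound nested discs. So $\phi$ induces an automorphism of $\vC(S_n)$, which comes from a mapping class by Theorem \ref{Korkmaz}. Since $n\ge5$, a $2$-disc is determined by its boundary, and this mapping class induces $\phi$.

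Let $k\ge3$, and apply Lemma \ref{Descend} to $\phi$ and to $\psi=\phi^{-1}$. The disc $\psi'\phi'(C)$ lies in every $k$-disc containing $C$, so it equals $C$ by Lemma \ref{Two}. By symmetry $\phi'$ and $\psi'$ are inverse bijections. Since $n\ge2k$, two $(k-1)$-discs are disjoint exactly when they lie in disjoint $k$-discs. Hence $\phi'\in\Aut\vK_{k-1}(S_n)$, and by induction $\phi'$ is induced by a mapping class $f$. Given a $k$-disc $u$, choose two distinct $(k-1)$-discs in it. Their images under $f$ lie in both $\phi(u)$ and $f(u)$, so $\phi(u)=f(u)$ by Lemma \ref{Two}.
\end{proof}

\section{Graphs of Regions}\label{GOR}

In the two lemmas of this section $\vG_A(S_n)$ has no holes and no corks, $k=k(A)$, and $n\ge2k+1$. Each complementary disc of a vertex then contains a vertex, and so has at least $k$ marked points. We show that $\vK_k(S_n)$ is a characteristic subgraph of $\vG_A(S_n)$.

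\begin{lem}\label{Minimal}
Each $k$-disc $u$ contains exactly one vertex $v_u$, which is either $u$ or the annulus around $\partial u$. Any other vertex is adjacent to $v_u$ if and only if it is disjoint from $u$. The map $u\mapsto v_u$ identifies $\vK_k(S_n)$ equivariantly with a full subgraph of $\vG_A(S_n)$.
\end{lem}

\begin{proof}
The $k$-discs form one orbit, so $u$ contains a vertex $R$. Let $E$ be the complementary disc of $R$ containing $u^c$. Then $R\subset E^c\subset u$, so $E^c=u$ by the minimality of $k$ and \eqref{count}. Any other complementary disc of $R$ lies in $u$ and has at least $k$ marked points, so it equals $u$. Thus $R$ is $u$ or the annulus around $\partial u$. These are not both vertices, as there are no corks.

A vertex disjoint from $v_u$ lies in $u^c$ or in $u$, and only $v_u$ lies in $u$. This proves the second statement. If $w\ne u$ is a $k$-disc then $w\neq u^c$, since $n>2k$, and $u\not\subset w$. So $v_w\ne v_u$, and $v_w$ lies in $u^c$ exactly when $w$ does.
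\end{proof}

We call the vertices $v_u$ \emph{minimal}, and from now on identify them with the $k$-discs.

\begin{lem}\label{Links}
A vertex is minimal if and only if its link is irreducible and is not contained in the link of another vertex.
\end{lem}

\begin{proof}
The minimal vertices in the link of $v_u$ form the irreducible set $\sub{u^c}$. By Lemma \ref{Fill}, a vertex adjacent to all of them is disjoint from $u^c$, and so is $v_u$. It follows that no other link contains the link of $v_u$. It also follows that every non-minimal vertex of this link fails to be adjacent to some member of $\sub{u^c}$, so the link is irreducible.

Now let $R$ be a vertex that is not minimal. If $R$ is a disc then it properly contains a $k$-disc $u$, and the link of $R$ is contained in the link of $v_u$. Otherwise $R$ has two complementary discs $D_1$ and $D_2$. Split the link of $R$ into the vertices that lie in $D_1$ and the rest. Each vertex of the second part lies in another complementary disc, and so is adjacent to each vertex of the first. The first part contains $\sub{D_1}$. The second contains $\sub{D_2}$, because a vertex lying in both $D_1$ and $D_2$ would be an annulus equal to $R$. So the link is a join.
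\end{proof}

\begin{proof}[Proof of Theorem \ref{Regions}]
By Lemma \ref{Exchange} we may assume that there are no holes and no corks. Lemma \ref{Minimal} and Theorem \ref{Kneser} show that $\eta_A$ is injective. Let $\phi\in\Aut\vG_A(S_n)$. By Lemma \ref{Links} it restricts to an automorphism of $\vK_k(S_n)$. By Theorem \ref{Kneser} we may assume, after composing with a mapping class, that $\phi$ fixes every minimal vertex.

Let $R$ be any other vertex, with complementary discs $D_1,\dots,D_r$. The minimal vertices adjacent to $R$ form the set
\[
\sub{D_1}\sqcup\dots\sqcup\sub{D_r}.
\]
Each $\sub{D_i}$ is irreducible and vertices in different parts are adjacent, so the parts are the components of the non-adjacency relation on this set. By Lemma \ref{Fill} they determine the discs $D_i$, which determine $R$. Since $\phi(R)$ is a non-minimal vertex with the same minimal neighbours as $R$, we have $\phi(R)=R$.
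\end{proof}

\section{Normal Subgroups}\label{NS}

We now prove Theorem \ref{Normal} by recognising the subgroups supported in discs. The use of centralisers and commutators follows Brendle-Margalit \cite[Section 6]{BM}, but we do not need their basic subgroups or a graph of regions.

\subsection*{Pure subgroups.}
Let $P=\pmcg(S_n)$ be the subgroup of $\mcg(S_n)$ fixing every marked point. It is torsion-free, and an element of $P$ that preserves a multicurve preserves each of its curves and complementary pieces. So $P$ is pure in the sense of Ivanov \cite{IvSub}.

Let $Y$ be a non-annular region or the whole sphere. For $H\le P$ write $H_Y$ for the subgroup of elements supported in $Y$. Collapsing the boundary components of $Y$ to marked points gives a sphere $\widehat Y$, and an element of $P$ that preserves $Y$ has an image in $\pmcg(\widehat Y)$. The map $P_Y\to\pmcg(\widehat Y)$ is surjective with central kernel. A subgroup of $\pmcg(\widehat Y)$ is \emph{non-elementary} if it contains two independent pseudo-Anosov elements. We use the following standard parts of Nielsen-Thurston theory \cite{BLM,IvSub}.

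\begin{fact}\label{NT}
\leavevmode
\begin{enumerate}
\item The group $\pmcg(\widehat Y)$ is trivial or non-elementary. A non-elementary subgroup has trivial centraliser, and its finite index subgroups and nontrivial normal subgroups are non-elementary.
\item Each $H\le P$ preserves a multicurve such that, for every complementary piece $Y$, the image of $H$ in $\pmcg(\widehat Y)$ is cyclic or non-elementary.
\item If $H\le P$ preserves $Y$ and has non-elementary image, then every element of $P$ commuting with $H$ is supported in the complement of $Y$.
\end{enumerate}
\end{fact}

Let $N$ be as in Theorem \ref{Normal}; in both cases it is normalised by $P$. Let $G$ be any finite index subgroup of $N\cap P$.

\begin{lem}\label{Trick}
If some $g\in N\cap P$ preserves $Y$ and has nontrivial image in $\pmcg(\widehat Y)$, then $G_Y$ has non-elementary image.
\end{lem}

\begin{proof}
For $h\in P_Y$ the commutator $[g,h]$ lies in $N\cap P_Y$. As $\pmcg(\widehat Y)$ has trivial centre, some such commutator has nontrivial image. So the image of $N\cap P_Y$ is a nontrivial normal subgroup of $\pmcg(\widehat Y)$, and Fact \ref{NT}(1) applies.
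\end{proof}

\subsection*{Large discs.}
Call a disc $D$ \emph{large} if $G_D$ is non-abelian. By Lemma \ref{Trick} this holds exactly when $G_D$ has non-elementary image, and it does not depend on $G$. If $D$ is large then $G_D$ has an element that is pseudo-Anosov on $D$, so $G_D\subset G_E$ if and only if $D\subset E$. Let $\vV$ be the set of discs $D$ such that $D$ and $D^c$ are both large.

We say that a group is \emph{unsplit} if it is non-abelian and does not have two commuting non-abelian normal subgroups. We write $H'$ for the commutator subgroup of $H$, and $C_G$ for centralisers in $G$.

\begin{lem}\label{Algebra}
The pairs $(G_D,G_{D^c})$ with $D\in\vV$ are exactly the pairs $(H,K)$ of unsplit subgroups of $G$ such that $H=C_G(K')$ and $K=C_G(H')$.
\end{lem}

\begin{proof}
Let $D\in\vV$. Every non-abelian normal subgroup of $G_D$ has non-elementary image, so $G_D$ is unsplit by Fact \ref{NT}(1). The image of $(G_D)'$ is also non-elementary, so its centraliser in $G$ is $G_{D^c}$ by Fact \ref{NT}(3). The same holds for $D^c$.

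Conversely, let $(H,K)$ be such a pair, and cut $S_n$ into pieces for $H$ as in Fact \ref{NT}(2). Let $Y$ be a piece where $H$ has non-elementary image. By Fact \ref{NT}(3) the group $K'$ is supported in the complement of $Y$, so $Y\ne S_n$ and $G_Y\subset H$. The subgroup $G_Y$ is normal in $H$, and is non-abelian by Lemma \ref{Trick}. As $H$ is unsplit, there is at most one such piece. Each element of $H$ is a product of elements supported in the pieces, and the factors in a piece with cyclic image commute with one another. Since $H'\neq1$, there is exactly one such piece $Y$, and $H'\subset P_Y$. In the same way $K$ determines a piece $Z$ with $K'\subset P_Z$. The image of $K'$ there is non-elementary, so $Z$ is disjoint from $Y$.

Let $D$ be the complementary disc of $Z$ containing $Y$. Then $G_Y\subset G_D\subset C_G(K')=H$. So $D$ is large, and $H$ has an element that is pseudo-Anosov on $D$. This element preserves $Y$, which forces $Y=D$. By symmetry $Z=D^c$ and $D^c$ is large. Fact \ref{NT}(3) now gives $H=G_D$ and $K=G_{D^c}$.
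\end{proof}

\begin{proof}[Proof of Theorem \ref{Normal}]
Put $j=k+1$, so that $n\ge2j+1$. Every $j$-disc $D$ contains a $k$-disc $u$ that supports a conjugate of the given element of $N$; in the second case choose $u$ to avoid $p$. The braid group $\mcg(u)$ is torsion-free and injects into $\mcg(\widehat D)$ \cite[Theorem 3.18]{FM}. Applying Lemma \ref{Trick} to a power of this conjugate that lies in $P$, we see that $D$ is large. Hence $\vV$ contains all discs with $j\le|D|\le n-j$.

Let $\alpha:N_1\to N_2$ be an isomorphism between finite index subgroups of $N$. Put $G=N_1\cap P\cap\alpha^{-1}(N_2\cap P)$ and $\widetilde G=\alpha(G)$. These have finite index in $N\cap P$, and are normal in $N_1$ and $N_2$ respectively. By Lemma \ref{Algebra} there is a permutation $\phi$ of $\vV$, preserving inclusion and complements, such that $\alpha(G_D)=\widetilde G_{\phi(D)}$.

We check that $\phi$ preserves $j$-discs. If $D\subset E$ belong to $\vV$ then so do all discs between them, so the longest chain in $\vV$ from $D$ to $E$ has $|E|-|D|$ steps. Therefore $\delta(D)=|\phi(D)|-|D|$ takes equal values on nested discs and opposite values on complementary discs. Given a $j$-disc $u_0$, draw a circle through all the marked points that meets $u_0$ in a single arc, and let $u_i$ be the image of $u_0$ under rotation by $i$ places. The discs $u_i$ and $u_{i+1}$ lie in a common $(j+1)$-disc, and $u_0\subset u_j^c$. So $\delta(u_0)=\delta(u_j)=-\delta(u_0)$, and $\delta(u_0)=0$. The same applies to $\phi^{-1}$.

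Thus $\phi$ restricts to an automorphism of $\vK_j(S_n)$, which is induced by some $f\in\Mod(S_n)$ by Theorem \ref{Kneser}. For $g\in N_1$ and a $j$-disc $D$, applying $\alpha$ to the equality $gG_Dg^{-1}=G_{g(D)}$ gives $\alpha(g)f(D)=fg(D)$. So $\alpha(g)=fgf^{-1}$, by the injectivity in Theorem \ref{Kneser}. Finally, a mapping class that centralises a finite index subgroup $G$ of $N\cap P$ fixes every large disc, and so is trivial. This proves that $f$ is unique, and the statements about $\Aut N$ and $\Comm N$ follow.
\end{proof}

\end{document}
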